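# A counterexample to the Dosev–Johnson conjecture on commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dosev and Johnson conjectured that if $X\simeq(\sum X)_p$ and $L(X)$ has a largest ideal $\mathcal M$, then the only non-commutators on $X$ are the operators $\lambda I+K$ with $\lambda\ne0$ and $K\in\mathcal M$. We disprove this for every $p$. For $1<p<\infty$ the space can be separable and uniformly convex. For every $p$ it can be a Banach lattice, with a positive non-commutator. We also prove that the other half of the conjecture, which concerns operators that are not scalar modulo $\mathcal M$, holds whenever $X$ has the primary factorization property.

## 1. Introduction

Scalars are complex, $L(X)$ is the algebra of bounded operators on $X$, and $[A,B]=AB-BA$. A space $X$ has a *Pełczyński decomposition* if $X\simeq(\sum X)_p$ for some $p\in[1,\infty]\cup\{0\}$, where $p=0$ denotes the $c_0$-sum.

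By Wintner's theorem, $\lambda I+K$ is not a commutator if $\lambda\ne0$ and $K$ lies in a proper ideal. The classification programme for commutators has been organized around the following converse.

**Conjecture** (Dosev–Johnson [7]; Conjecture 1 in [8]). *Suppose that $X$ has a Pełczyński decomposition and $L(X)$ has a largest proper ideal $\mathcal M$. Then every non-commutator on $X$ has the form $\lambda I+K$ with $\lambda\neq0$ and $K\in\mathcal M$.*

### Previous results

The conjecture has been proved for:

- Hilbert space, by Brown and Pearcy [3];
- $\ell_p$ ($1<p<\infty$) and $c_0$, by Apostol [2];
- $\ell_1$, by Dosev [6], and $\ell_\infty$, by Dosev and Johnson [7];
- $L_p$ ($1\le p<\infty$), by Dosev, Johnson and Schechtman [8];
- $(\sum\ell_q)_p$ ($1\le p,q<\infty$), by Chen, Johnson and Zheng [4];
- the Schatten classes, by Cheng and Yu [5] for $1<p<\infty$, and by Huang, Sukochev and Yu [12] for $p=1$.

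The last paper, from 2026, states the general case as a conjecture. Tarbard's spaces [16] carry non-commutators that Wintner's theorem does not explain, but they have no Pełczyński decomposition. His argument uses a commutative quotient of $L(X)$, and no nonzero such quotient exists when $X\simeq X\oplus X$.

Drnovšek and Kandić [9] studied the ordered version of the problem. A Banach lattice has an *order Pełczyński decomposition* if it is an $\ell_p$-sum of a sequence of bands, each lattice isometric to the whole space. They proved that on an order continuous lattice of this kind, every positive compact operator is a commutator of positive operators. They obtained the same conclusion for classes of positive nilpotent and quasinilpotent operators.

### New results

Put
$$\mathcal M_X=\{S\in L(X): USU'\ne I\text{ for all }U,U'\in L(X)\}.$$
The space $X$ has the *primary factorization property* (PFP) if, for every $A\in L(X)$, the identity factors through $A$ or through $I-A$.

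In that case $\mathcal M_X$ is closed under addition: if $U(S_1+S_2)U'=I$, apply the property to $US_1U'$. Hence $\mathcal M_X$ is a proper ideal containing every proper ideal. It is therefore closed and is the largest ideal of $L(X)$.

**Theorem A.** *Let $1\le p<\infty$. There is a separable Banach space $X$, isometric to $(\sum X)_p$ and having the PFP, whose largest ideal $\mathcal M_X$ contains a quasinilpotent operator $T$ that is not a commutator. The space has an unconditional finite-dimensional decomposition, and it is uniformly convex if $p>1$.*

**Theorem B.** *Let $p\in[1,\infty]\cup\{0\}$. There is a Banach lattice $X$, lattice isometric to $(\sum X)_p$ and having the PFP, whose largest ideal $\mathcal M_X$ contains a positive quasinilpotent operator $T$ that is not a commutator of bounded operators.*

In both theorems $T-\lambda I$ is invertible for every $\lambda\ne0$, so it lies in no proper ideal. Thus **the conjecture is false for every $p$**. The lattice in Theorem B is nonseparable and is constructed in ZFC.

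In [8] the conjecture is split into two steps: operators in $\mathcal M$, and operators outside $\mathbb CI+\mathcal M$. The second is described there as usually the harder one. It turns out to hold in general under the PFP.

**Theorem C.** *If $X$ has a Pełczyński decomposition and the PFP, then every operator outside $\mathbb CI+\mathcal M_X$ is a commutator.*

For Theorems A and B we make $T$ central in a noncommutative quotient of $L(X)$, where its powers decay like $(m!)^{-1/2}$. The powers of a central commutator must decay at least as fast as $C^m/m!$. Centrality is forced by building a system of four subspaces into the geometry of $X$.

## 2. The obstruction and the algebraic model

The first lemma rests on the identity behind the Kleinecke–Shirokov theorem [13].

**Lemma 1.** *Let $T\in L(X)$, and let $\mathcal L$ be a left ideal of $L(X)$ containing $[S,T]$ for every $S\in L(X)$. Suppose that*
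$$\|T^m\|\le\frac2{\sqrt{m!}},\qquad \operatorname{dist}(T^m,\mathcal L)\ge\frac1{\sqrt{m!}}\qquad(m\ge1).$$
*Then $T$ is quasinilpotent, belongs to $\mathcal M_X$, and is not a commutator.*

*Proof.* Quasinilpotence is clear. The set $J=\{S:SC\in\mathcal L\text{ for all }C\in L(X)\}$ is a two-sided ideal contained in $\mathcal L$, so it is proper. Since
$$[S,T]C=[SC,T]-S[C,T]\in\mathcal L,$$
the operator $T$ is central modulo $J$.

Suppose that $T=[A,B]$, and put $\delta=[A,\cdot\,]$. Then $\delta B=T$ and $\delta^2B\in J$. Leibniz's rule gives $\delta^m(B^m)-m!\,T^m\in J$. Therefore
$$\sqrt{m!}\le\|\delta^m(B^m)\|\le(2\|A\|\|B\|)^m$$
for all $m$, which is impossible.

If $UTU'=I$, centrality gives $I-(UU')^mT^m\in J$. This operator is invertible for large $m$, a contradiction. So $T\in\mathcal M_X$. ∎

Let $H$ be the Hilbert space of formal power series $f=\sum_{n\ge0}f_nz^n$ with
$$\|f\|^2=\sum_n\frac{|f_n|^2}{n!}<\infty,$$
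and let $t$ be multiplication by $z$. In the orthonormal basis $e_n=\sqrt{n!}\,z^n$ we have $te_n=(n+1)^{-1/2}e_{n+1}$. Hence $\|t^m\|=1/\sqrt{m!}$.

Put $V=H\oplus H$ and $\tau=t\oplus t$. Define $q_1,\dots,q_4:V\to H$ by
$$q_1(f,g)=f,\quad q_2(f,g)=g,\quad q_3(f,g)=g-f,\quad q_4(f,g)=g-tf,$$
and let $W_i=\ker q_i$. This is the classical encoding of an operator by four subspaces [11]. Finally, let
$$\mathcal R=\{b\oplus b: b\in L(H),\ bt=tb\}.$$
If $a=b\oplus b\in\mathcal R$, then $q_ia=bq_i$ for each $i$. We shall use both the Hilbert norm on $V$ and the equivalent norm $(\sum_i\|q_iv\|^p)^{1/p}$. For either norm, $\|a\|=\|b\|$.

**Lemma 2.**

(a) *If $c_n\in L(V)$ and $q_ic_nu\to0$ for all $i$ and all $u\in W_i$, then $[c_n,\tau]\to0$ strongly.*

(b) *An operator $c\in L(V)$ belongs to $\mathcal R$ if and only if $cW_i\subset W_i$ for all $i$.*

*Proof.* Write $c=(c^{jk})$ as a $2\times2$ matrix. For $f\in H$,
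$$
\begin{aligned}
q_1c(0,f)&=c^{12}f,\\
q_2c(f,0)&=c^{21}f,\\
q_3c(f,f)&=(c^{21}+c^{22}-c^{11}-c^{12})f,\\
q_4c(f,tf)&=(c^{21}+c^{22}t-tc^{11}-tc^{12}t)f.
\end{aligned}
$$
Under the hypothesis of (a), these identities show successively that $c_n^{12}$, $c_n^{21}$, $c_n^{22}-c_n^{11}$ and $[c_n^{11},t]$ tend strongly to zero. This proves (a). Applied to a constant sequence, it proves the nontrivial direction of (b). ∎

Let $a=b\oplus b\in\mathcal R$. Then $bz^n=z^n\cdot b1$. By continuity of the coefficient functionals, $b$ is multiplication by the series $b1$. Let $\chi(a)$ be the constant term of this series. The next estimate is of a type familiar from strictly cyclic weighted shifts [15].

**Lemma 3.** *If $a\in\mathcal R$, $\|a\|\le C$ and $|\chi(a)|\ge\frac12$, then $a$ is invertible in $\mathcal R$, and $\|a^{-1}\|$ is bounded by a constant depending only on $C$.*

*Proof.* For $n\ge2$ we have $\sum_{k=1}^{n-1}\binom nk^{-1}\le4/n$. Indeed, the end terms equal $1/n$, and each other term is at most $\binom n2^{-1}$.

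Let $f,g\in H$, where $f_0=0$ and $g$ has no terms of degree below $m\ge1$. The coefficient $(fg)_n$ vanishes for $n\le m$. For $n>m$, Cauchy–Schwarz gives
$$\frac{|(fg)_n|^2}{n!}\le\frac4n\sum_{k=1}^{n-1}\frac{|f_k|^2}{k!}\,\frac{|g_{n-k}|^2}{(n-k)!}.$$
Thus $\|fg\|\le2(m+1)^{-1/2}\|f\|\|g\|$.

The operator $r=b-\chi(a)I$ is multiplication by such an $f$, with $\|f\|\le\|r\|\le2C$. By induction, $\|r^m\|\le(4C)^m/\sqrt{m!}$. The Neumann series for $(\chi(a)I+r)^{-1}$ therefore converges, commutes with $t$, and has norm at most $2\sum_m(8C)^m/\sqrt{m!}$. ∎

## 3. Proof of Theorem A

Fix $1\le p<\infty$. In this section $V$ has the norm $\|v\|=(\sum_i\|q_iv\|^p)^{1/p}$.

### 3.1. Four Lorentz norms

We construct positive nonincreasing sequences $w^i=(w^i_n)_{n\ge1}$, $i=1,\dots,4$, with $w_1^i=1$. Write $s_i(N)=\sum_{n\le N}w_n^i$.

Set $N_0=1$. At step $r\ge1$, let $i\equiv r\pmod4$. For $N_{r-1}<n\le N_r$ put
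$$w^i_n=w^i_{N_{r-1}},\qquad w^j_n=w^j_{N_{r-1}}\sqrt{N_{r-1}/n}\quad(j\ne i).$$
Here $N_r\ge4N_{r-1}$ is chosen so large that $s_i(N_r)\ge r\sum_{j\ne i}s_j(N_r)$. This is possible because the left side grows linearly in $N_r$, while the right side is $O(\sqrt{N_r})$.

Each weight tends to zero. So for each $i$,
$$s_i(N)=o(N),\qquad \sup_N\frac{s_i(N)}{\sum_{j\ne i}s_j(N)}=\infty.\tag{1}$$
Moreover, $\sqrt n\,w_n^i$ is nondecreasing. Hence $s_i(N)\le2Nw_N^i$ and $s_i(2N)-s_i(N)\ge Nw_N^i/\sqrt2$, so
$$\inf_N s_i(2N)/s_i(N)>1.\tag{2}$$

For a null sequence $h=(h_n)$ in $H$, let $(h_n^*)$ be the nonincreasing rearrangement of $(\|h_n\|)$, and put
$$|h|_i^p=\sum_nw_n^i(h_n^*)^p.$$
This is the norm of the $H$-valued Lorentz space $d(w^i,p)(H)$. Recall that pairing the weights with the entries in any other order can only decrease the sum.

### 3.2. The space and the operator

Let $Z$ be the completion of the finitely supported functions $x:\mathbb N^2\to V$ under the norm
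$$\|x\|^p=\sum_{k=1}^\infty\sum_{i=1}^4\big|(q_ix(k,n))_n\big|_i^p.$$
We call $x(k,\cdot)$ the $k$-th row. For a function with values in $V$ or $H$, we write $\|\cdot\|_\infty$ for the supremum of the norms of its values.

Let $P_n$, acting on $H$ or on $V$, delete all terms of degree at least $4^n$. Define
$$X=\{x\in Z:\ x(k,n)\in P_nV\text{ for all }k,n\}.$$
The coordinates form a $1$-unconditional finite-dimensional decomposition of $X$. Since $X$ is the $\ell_p$-sum of identical rows, it is isometric to $(\sum X)_p$.

If $p>1$, condition (2) implies that $d(w^i,p)$ is uniformly convex (Halperin; see Altshuler [1]). By Day's theorem [17], the same is true of $d(w^i,p)(H)$ and of any $\ell_p$-sum of copies of these four spaces. The space $X$ embeds isometrically in such a sum, so it is uniformly convex.

Put $(Qx)(k,n)=P_nx(k,n)$. We have $q_iP_n=P_nq_i$ for $i\le3$, and
$$\|q_4P_n-P_nq_4\|\le\|tP_n-P_nt\|=2^{-n}.$$
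Since $\sum_n2^{-n}=1$, the triangle inequality in each row shows that $Q$ is a projection of $Z$ onto $X$ with $\|Q\|\le2$.

For a bounded sequence $\mathbf a=(a_k)$ in $\mathcal R$, define $D_{\mathbf a}\in L(X)$ by
$$(D_{\mathbf a}x)(k,n)=P_na_kx(k,n).$$
The relation $q_i(b\oplus b)=bq_i$ gives $\|D_{\mathbf a}\|\le2\sup_k\|a_k\|$. Elements of $\mathcal R$ are multiplications by power series, so $P_naP_n=P_na$. Thus $\mathbf a\mapsto D_{\mathbf a}$ is a unital homomorphism. Set
$$T=D_{(\tau,\tau,\dots)}.$$
Then $\|T^m\|\le2/\sqrt{m!}$.

### 3.3. Rigidity of operators on $X$

Let $\iota_{k,n}v\in X$ have value $P_nv$ at $(k,n)$ and value zero elsewhere. Note that $T\iota_{k,n}=\iota_{k,n}\tau$. If $F\subset\mathbb N$ has $N$ elements and $|\varepsilon_n|=1$, the bound on $Q$ gives
$$\Big\|\sum_{n\in F}\varepsilon_n\iota_{k,n}v\Big\|^p\le2^p\sum_{j=1}^4s_j(N)\|q_jv\|^p.\tag{3}$$
The right side is $o(N)$. Hence $\iota_{k,n}v\to0$ weakly as $n\to\infty$.

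**Lemma 4.** *Let $S\in L(X)$, $k\in\mathbb N$ and $v\in V$, and put $y_n=S\iota_{k,n}v$.*

(a) *If $v\in W_i$, then $\|q_i\circ y_n\|_\infty\to0$.*

(b) *If $\|y_n\|_\infty\to0$, then $\|y_n\|\to0$.*

*Proof.* The sequence $(y_n)$ is weakly null and the coordinate spaces are finite-dimensional. So $y_n\to0$ in each coordinate. By a gliding hump argument, every subsequence has a further subsequence $(y_{n_r})$ for which there are vectors $z_r$, with finite and pairwise disjoint supports, such that $\sum_r\|y_{n_r}-z_r\|\le1$. By (3), for every set $F$ of $N$ indices,
$$\Big\|\sum_{r\in F}z_r\Big\|\le1+2\|S\|\Big(\sum_js_j(N)\|q_jv\|^p\Big)^{1/p}.\tag{4}$$

(a) If the conclusion fails, we may assume $\|q_i\circ z_r\|_\infty\ge\delta>0$ for all $r$. Then $q_i\circ\sum_{r\le N}z_r$ has $N$ coordinates of norm at least $\delta$. Since $s_i$ is subadditive,
$$\Big\|\sum_{r\le N}z_r\Big\|^p\ge\delta^ps_i(N),$$
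however these coordinates are distributed among the rows. As $q_iv=0$, this contradicts (4) and (1).

(b) If the conclusion fails, we may assume $\|z_r\|\ge\delta>0$, while $\|z_r\|_\infty\to0$. If $x$ and $z$ have disjoint finite supports and $x$ has $m$ nonzero coordinates, then
$$\|x+z\|^p\ge\|x\|^p+\|z\|^p-4m\|z\|_\infty^p.\tag{5}$$
To see this, fix $i$ and a row in which $x$ has $m'$ nonzero coordinates. Assign the first $m'$ weights to $x$ and the remaining weights to $z$. The loss is at most
$$\|z\|_\infty^p\sum_n(w_n^i-w^i_{n+m'})\le m'\|z\|_\infty^p.$$
Summing over $i$ and the rows proves (5).

Using (5) inductively, pass to a subsequence such that $\|\sum_{r\le N}z_r\|^p\ge N\delta^p-1$ for all $N$. By (4) and (1), the left side is $o(N)$, a contradiction. ∎

We now verify the hypotheses of Lemma 1 for the left ideal
$$\mathcal L=\{S\in L(X):\|S\iota_{1,n}v\|\to0\text{ for every }v\in V\}.$$
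Since $P_n\to I$ strongly and $T^m\iota_{1,n}v=\iota_{1,n}\tau^mv$, we have
$$\operatorname{dist}(T^m,\mathcal L)\ge\|\tau^m\|=1/\sqrt{m!}.$$

Let $S\in L(X)$, and let $\nu_n=(l_n,m_n)$ be an arbitrary sequence of coordinates. Define $c_n\in L(V)$ by $c_nv=(S\iota_{1,n}v)(\nu_n)$. By Lemmas 4(a) and 2(a), $[c_n,\tau]\to0$ strongly. Therefore
$$([S,T]\iota_{1,n}v)(\nu_n)=P_{m_n}[c_n,\tau]v\longrightarrow0.$$
Because $(\nu_n)$ was arbitrary, $\|[S,T]\iota_{1,n}v\|_\infty\to0$. Lemma 4(b), applied to $[S,T]$, gives $[S,T]\in\mathcal L$.

By Lemma 1, $T$ is a quasinilpotent non-commutator in $\mathcal M_X$.

### 3.4. The primary factorization property

Let $A\in L(X)$, and define $c_{k,n}\in L(V)$ by $c_{k,n}v=(A\iota_{k,n}v)(k,n)$. Then $\|c_{k,n}\|\le2\|A\|$. For each $k$, choose an infinite set $M_k\subset\mathbb N$ along which $c_{k,n}$ converges in the weak operator topology, say to $a_k$. By Lemmas 4(a) and 2(b), $a_k\in\mathcal R$.

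Replacing $A$ by $I-A$ replaces $a_k$ by $I-a_k$. We may thus assume that $|\chi(a_{k_j})|\ge\frac12$ for some sequence $k_1<k_2<\cdots$. By Lemma 3, the operator $D=D_{(a_{k_j})_j}$ is invertible. Fix $0<\varepsilon<\|D^{-1}\|^{-1}$.

Enumerate $\mathbb N^2$ as $\mu_r=(j_r,n_r)$, $r\ge1$. We shall choose points $\nu_r=(k_{j_r},m_r)$ with $m_r\in M_{k_{j_r}}$, $m_r\ge n_r$ and $m_1<m_2<\cdots$. Any such choice defines operators $E,R\in L(X)$ by
$$(Ex)(\nu_r)=x(\mu_r),\qquad (Rx)(\mu_r)=P_{n_r}x(\nu_r),$$
where $Ex$ vanishes at all other coordinates. By symmetry of the Lorentz norms, $E$ is an isometry and $\|R\|\le\|Q\|\le2$. The $(r,s)$ block of $RAE$ is the map
$$P_{n_s}V\to P_{n_r}V,\qquad v\mapsto P_{n_r}\big((A\iota_{\nu_s}v)(\nu_r)\big).$$

Suppose that $\nu_s$ has been chosen for $s<r$, and let $m_r\to\infty$ in $M_{k_{j_r}}$. The blocks act between fixed finite-dimensional spaces, so the following limits hold in norm.

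- The $(r,s)$ block tends to zero for $s<r$, because the coordinates of a fixed vector tend to zero.
- The $(s,r)$ block tends to zero for $s<r$, because $\iota_{\nu_r}v\to0$ weakly.
- The $(r,r)$ block tends to the $(r,r)$ block of $D$.

Choose $m_r$ so that all these blocks of $RAE-D$ have norm at most $\varepsilon4^{-r}$. When the induction is complete, the $(r,s)$ block of $RAE-D$ has norm at most $\varepsilon2^{-r-s}$ for all $r,s$. Hence $\|RAE-D\|\le\varepsilon$, and $RAE$ is invertible.

Thus the identity factors through $A$. This completes the proof of Theorem A. ∎

## 4. Proof of Theorem B

Now give $V$ its Hilbert norm and the coefficientwise order. Since $|tf|=t|f|$, the operator $\tau$ is positive and each $W_i$ is a closed sublattice. We distinguish the four subspaces by stationary sets instead of Lorentz weights.

### 4.1. The lattice

Partition the countable limit ordinals into four stationary subsets of $\omega_1$, called *colours* $1,\dots,4$. Thus every closed unbounded subset of $\omega_1$ contains ordinals of every colour.

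Let $\mathfrak c=2^{\aleph_0}$, $\kappa=\mathfrak c^+$ and $\Gamma=\omega_1\times\kappa$. The *level* of $\gamma=(\alpha,\xi)\in\Gamma$ is $\operatorname{lev}\gamma=\alpha$. An *$i$-ladder* is a sequence in $\Gamma$ whose levels increase strictly to an ordinal of colour $i$. Ladders of different colours have finite intersection.

An *$i$-generator* is a bounded function $\Gamma\to W_i$ that vanishes off some $i$-ladder. Let $Y$ be the closed linear span of all generators in $\ell_\infty(\Gamma;V)$. Every point lies on ladders of every colour and $V=W_1+W_2$, so the span contains all finitely supported functions.

The space $Y$ is a sublattice. Indeed, let $y=y_1+\dots+y_4$, where $y_i$ is a finite sum of $i$-generators. Then $|y_i|$ is bounded, $W_i$-valued and supported on finitely many $i$-ladders, so it is again such a sum. The function $|y|-\sum_i|y_i|$ is finitely supported. Hence $|y|$ belongs to the span, and the claim follows by taking closures.

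The following properties are immediate for generators and pass to $Y$.

- **(Y1)** Every $y\in Y$ has countable support.
- **(Y2)** If $y\in Y$, then $q_iy(\gamma_n)\to0$ whenever $(\gamma_n)$ is an $i$-ladder or a sequence of distinct points of a single level.
- **(Y3)** Every bounded family $(a_\gamma)$ in $\mathcal R$ acts boundedly on $Y$ by pointwise application. In particular, $Y$ is invariant under multiplication by indicator functions.

Let $X=(\sum Y)_p$, which is lattice isometric to $(\sum X)_p$. We view its elements as functions on $\Omega=\mathbb N\times\Gamma$, and give $(k,\gamma)$ the level of $\gamma$. Define
$$(Tx)(\mu)=\tau x(\mu)\qquad(\mu\in\Omega).$$
Then $T$ is positive and $\|T^m\|=1/\sqrt{m!}$.

Let $\iota_\mu v$ have value $v$ at $\mu$ and value zero elsewhere. For $S\in L(X)$, define $S_{\nu\mu}\in L(V)$ by $S_{\nu\mu}v=(S\iota_\mu v)(\nu)$.

### 4.2. Rigidity

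We use Phillips's lemma [14]: if $(\psi_n)$ is weak* null in $\ell_\infty^*$, then $\sum_m|\psi_n(\mathbf 1_{\{m\}})|\to0$.

**Lemma 5.** *For each $S\in L(X)$ there is $\alpha_S<\omega_1$ such that $S_{\nu\mu}\in\mathcal R$ for all $\nu$ and all $\mu$ of level at least $\alpha_S$.*

*Proof.* Suppose not. By Lemma 2(b), separability of $H$ and the pigeonhole principle, we can fix $k,l\in\mathbb N$, a colour $i$, vectors $u\in W_i$ and $h\in H$, a number $\delta>0$, and an uncountable set $M\subset\omega_1$ with the following property. For each $\alpha\in M$ there are $\gamma_\alpha,\eta_\alpha\in\Gamma$ such that $\operatorname{lev}\gamma_\alpha=\alpha$ and
$$\big|\big\langle q_i\big((S\iota_{(k,\gamma_\alpha)}u)(l,\eta_\alpha)\big),h\big\rangle\big|\ge\delta.\tag{6}$$

Finite sums of distinct vectors $\iota_{(k,\gamma_\alpha)}u$ with unimodular coefficients have norm $\|u\|$. So a fixed functional has modulus at least $\delta$ on only finitely many of these vectors. Thus $\alpha\mapsto\eta_\alpha$ is finite-to-one, and we may assume that it is injective.

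After shrinking $M$ to another uncountable set, one of the following holds:

1. all $\eta_\alpha$ have the same level;
2. $\max(\alpha,\operatorname{lev}\eta_\alpha)<\min(\beta,\operatorname{lev}\eta_\beta)$ whenever $\alpha<\beta$ belong to $M$.

Indeed, if no level occurs uncountably often, transfinite recursion produces the second alternative.

The limit points of $M$ form a closed unbounded set. So there is a strictly increasing sequence $(\alpha_n)$ in $M$ whose supremum has colour $i$. Then $(\gamma_{\alpha_n})$ is an $i$-ladder, and $(\eta_{\alpha_n})$ is of one of the two kinds in (Y2).

For $b\in\ell_\infty$, let $x_b\in X$ have value $b_nu$ at $(k,\gamma_{\alpha_n})$ and value zero elsewhere. Put
$$\psi_n(b)=\big\langle q_i\big((Sx_b)(l,\eta_{\alpha_n})\big),h\big\rangle.$$
By (Y2), $(\psi_n)$ is weak* null. By (6), $|\psi_n(\mathbf 1_{\{n\}})|\ge\delta$. This contradicts Phillips's lemma. ∎

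Let $\mathcal L$ be the left ideal of those $S$ for which $S\iota_\mu=0$ for all $\mu$ of sufficiently large level. Since $[S,T]_{\nu\mu}=[S_{\nu\mu},\tau]$, Lemma 5 gives $[S,T]\in\mathcal L$ for every $S$. Since $T^m\iota_\mu=\iota_\mu\tau^m$, we also have $\operatorname{dist}(T^m,\mathcal L)\ge1/\sqrt{m!}$.

By Lemma 1, $T$ is a quasinilpotent non-commutator in $\mathcal M_X$. It remains to prove the PFP.

### 4.3. Two combinatorial lemmas

The first adapts Friedman's argument on closed subsets of stationary sets [10].

**Lemma 6.** *For each uncountable $M\subset\omega_1$ there is a strictly increasing map $\sigma:\omega_1\to M$ such that, for every countable limit ordinal $\lambda$, the ordinals $\lambda$ and $\sup_{\alpha<\lambda}\sigma(\alpha)$ have the same colour.*

*Proof.* Call a strictly increasing map $\sigma:[\alpha,\beta)\to M$ *good* if $\sup\sigma([\alpha,\lambda))$ has the colour of $\lambda$ for each limit $\lambda\in(\alpha,\beta]$.

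We show by induction on $\beta<\omega_1$ that, for all $\alpha<\beta$ and $\zeta<\omega_1$, there is a good map on $[\alpha,\beta)$ with values above $\zeta$. Once this is known, let $\varphi(\alpha,\beta,\zeta)<\omega_1$ be a strict upper bound for the range of one such map.

At a successor step, append one sufficiently large value from $M$.

If $\beta$ is a limit, choose $\alpha=\beta_0<\beta_1<\cdots$ with supremum $\beta$. The limit ordinals $\theta>\zeta$ that are closed under all the functions $\varphi(\beta_n,\beta_{n+1},\cdot)$ form a closed unbounded set. Take any such $\theta$ of the same colour as $\beta$, and a sequence $\theta_n$ increasing strictly to $\theta$. Put
$$\zeta_0=\zeta,\qquad\zeta_{n+1}=\max\{\theta_n,\varphi(\beta_n,\beta_{n+1},\zeta_n)\}<\theta.$$
There are good maps $[\beta_n,\beta_{n+1})\to M\cap(\zeta_n,\zeta_{n+1})$. Their union has supremum $\theta$, so it is a good map $[\alpha,\beta)\to M\cap(\zeta,\theta)$. This completes the induction.

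Now let $C$ be the closed unbounded set of limit ordinals closed under $\varphi$ in all three variables. Let $\theta'<\theta$ be consecutive elements of $C\cup\{0\}$. The limit step, with $\alpha=\zeta=\theta'$ and $\beta=\theta$, gives a good map $[\theta',\theta)\to M\cap(\theta',\theta)$. Let $\sigma$ be the union of these maps.

If a limit ordinal $\lambda$ lies in one of the intervals $(\theta',\theta]$, goodness gives the required conclusion. Otherwise $\lambda$ is a limit point of $C$, and $\sup_{\alpha<\lambda}\sigma(\alpha)=\lambda$. ∎

**Lemma 7.** *For each bounded operator $U:X\to V$ there is $\Delta\subset\Omega$ with $|\Delta|\le\mathfrak c$ such that $Ux=0$ whenever $x$ vanishes on $\Delta$.*

*Proof.* Take a maximal family of disjointly supported vectors outside $\ker U$. Suppose it has more than $\mathfrak c$ members. Then infinitely many of them have the same image under $U$ and the same sequence of row norms $(\|x(k,\cdot)\|_Y)_k$. Finite sums of these vectors have the same row norms again, because $Y$ carries the supremum norm. The images of these sums are unbounded, a contradiction.

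Let $\Delta$ be the union of the supports of the family. Its size is at most $\mathfrak c$ by (Y1), and maximality gives the conclusion. ∎

### 4.4. The primary factorization property

Let $A\in L(X)$. For every $\mu$ of level at least $\alpha_A$, we have $A_{\mu\mu}\in\mathcal R$, and either $|\chi(A_{\mu\mu})|\ge\frac12$ or $|1-\chi(A_{\mu\mu})|\ge\frac12$.

Apply the pigeonhole principle successively in $\kappa$, $\omega_1$ and $\mathbb N$. After replacing $A$ by $I-A$ if necessary, we obtain integers $k_1<k_2<\cdots$ and uncountable sets $M_j\subset[\alpha_A,\omega_1)$ with the following property. For each $j$ and each $\alpha\in M_j$, there are $\kappa$ many points $\nu=(k_j,\alpha,\xi)$ such that
$$|\chi(A_{\nu\nu})|\ge\tfrac12.\tag{7}$$
Choose $\sigma_j:\omega_1\to M_j$ by Lemma 6. Let $\Delta(\nu)$ be the set given by Lemma 7 for the operator $x\mapsto(Ax)(\nu)$.

Well-order $\Omega$ in type $\kappa$. We define an injection $\rho:\Omega\to\Omega$ by recursion. At the point $\mu=(j,\alpha,\xi)$, let $F$ be the set of values already chosen, so that $|F|\le\mathfrak c$. Choose $\rho(\mu)=\nu=(k_j,\sigma_j(\alpha),\xi')$ satisfying (7) and the following two conditions:

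- (i) $(Ax)(\nu)=0$ for every $x\in X$ supported in $F$;
- (ii) $\nu\notin F\cup\bigcup_{\nu'\in F}\Delta(\nu')$.

By (Y1), at most $\mathfrak c^{\aleph_0}=\mathfrak c$ vectors are supported in $F$, and their images have countable supports. Conditions (i) and (ii) therefore exclude at most $\mathfrak c$ of the $\kappa$ candidates, so the choice is possible.

Define
$$(Ex)(\rho(\mu))=x(\mu),\qquad (Rx)(\mu)=x(\rho(\mu)),$$
with $Ex=0$ off the range of $\rho$. The map $\rho$ sends row $j$ into row $k_j$. By the choice of $\sigma_j$, it sends $i$-ladders to $i$-ladders, and the preimage of an $i$-ladder is finite or is an $i$-ladder. Hence $E$ and $R$ are contractions of $X$ into itself.

Fix $x\in X$ and $\nu=\rho(\mu)$. Using (Y3), split $Ex$ into its restrictions to the points chosen before $\nu$, to $\nu$ itself, and to the points chosen after $\nu$. The first part contributes nothing to $(AEx)(\nu)$ by (i), and the third contributes nothing by (ii). Consequently
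$$(RAEx)(\mu)=A_{\rho(\mu)\rho(\mu)}\,x(\mu).$$
By (7) and Lemma 3, these coefficients have uniformly bounded inverses in $\mathcal R$. By (Y3), $RAE$ is invertible.

Thus the identity factors through $A$. This completes the proof of Theorem B. ∎

## 5. Proof of Theorem C

We use the following theorem of Dosev and Johnson [7], in the form stated in [8, Theorem 1.1].

> Let $X$ have a Pełczyński decomposition and let $S\in L(X)$. Suppose that there is a subspace $G\simeq X$ such that $S|_G$ is an isomorphic embedding, $G+SG$ is complemented in $X$, and the unit sphere of $G$ has positive distance from $SG$. Then $S$ is a commutator.

The quotient $L(X)/\mathcal M_X$ is a simple unital Banach algebra. Its centre is a field, and so equals $\mathbb C$ by the Gelfand–Mazur theorem. Thus an operator $S\notin\mathbb CI+\mathcal M_X$ is not central modulo $\mathcal M_X$.

Since $X\simeq X\oplus X$, the algebra $L(X)$ is generated by its idempotents. Indeed, a $2\times2$ operator matrix with a single off-diagonal entry is a difference of two idempotents, and products of such matrices give all diagonal entries. So there is an idempotent $P$ with
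$$[S,P]=(I-P)SP-PS(I-P)\notin\mathcal M_X.$$
Interchanging $P$ and $I-P$ if necessary, we find $U,U'$ with $U(I-P)SPU'=I$.

Put $u=U(I-P)$ and $v=PU'$. Then $uv=0$ and $uSv=I$. The operator
$$\Phi:X\oplus X\to X,\qquad\Phi(x,y)=vx+Svy,$$
has the left inverse
$$z\mapsto\big(uS(z-Svuz),\,uz\big).$$
Hence $\Phi$ is an isomorphism onto a complemented subspace. Take $G=vX=\Phi(X\oplus0)$. Then $SG=\Phi(0\oplus X)$, and all the hypotheses of the quoted theorem hold. Therefore $S$ is a commutator. ∎

Consequently, for a space with a Pełczyński decomposition and the PFP, the Dosev–Johnson classification holds if and only if every member of $\mathcal M_X$ is a commutator. Theorems A and B show that this remaining condition can fail.
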